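\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Connected sums of lens spaces from the Poincar\'e sphere]{Connected sums of lens spaces from the Poincar\'e homology sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list all knots in the Poincar\'e homology sphere that have a Dehn surgery to a connected sum of two or more lens spaces. None of them is hyperbolic. The slope $2g-1$, which Caudell left open, is excluded by the Euler class of a tight contact structure. We also show that the 3-sphere and the Poincar\'e sphere are the only integer homology sphere L-spaces that contain such a knot.
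\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Background.}
The cabling conjecture \cite{GAS86} predicts that torus knots and cables are the only non-trivial knots in $S^3$ with reducible surgeries. Greene proved it for surgeries to connected sums of lens spaces \cite{Gre15}. Caudell took up the same problem in the Poincar\'e homology sphere $\PP$, and showed that only the regular fiber has a surgery to a sum of \emph{three or more} lens spaces \cite[Theorem 1]{Cau21}.

For two summands the answer has been incomplete. Caudell later proved that such a surgery on a knot of genus $g$ comes from an exceptional fiber or an iterated cable of one, provided that its slope exceeds $2g-1$ \cite[Corollary 1.6]{Cau23}. At the slope $2g-1$ he determined what the Alexander polynomial would have to be \cite[Theorem 1.7]{Cau23}, and left open whether any such knot exists. We show that none does, and so finish the classification.

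\subsection{Four families of surgeries.}
Orient $\PP$ as the boundary of the negative definite $E_8$ plumbing. Let $F$ be a regular fiber of its Seifert fibering, and let $E_c$ be the exceptional fiber of order $c\in\{2,3,5\}$. The fiber slope is $30$ on $F$ and $30/c^2$ on $E_c$. Let $C$ be the $(7,2)$-cable of $E_3$.

\begin{thm}\label{main}
Let $K\subset\PP$. Then $K(p/q)$ is a connected sum of at least two lens spaces if and only if one of the following holds:
\begin{enumerate}
\item $K=F$ and $p/q=30$;
\item $K=E_c$ and $p/q=30/c^2$;
\item $K$ is the $(a,b)$-cable of $E_c$, where $b\geq2$ and $|ca-30b/c|=1$, and $p/q=ab$;
\item $K$ is the $(27,2)$-cable of $C$ and $p/q=54$.
\end{enumerate}
In particular, $K$ is not hyperbolic.
\end{thm}

Recall that an \emph{L-space} is a rational homology sphere $Y$ with $\operatorname{rk}\widehat{HF}(Y)=|H_1(Y)|$. It is conjectured that $S^3$ and $\pm\PP$ are the only irreducible integer homology sphere L-spaces. We do not need to know this, because our argument identifies the ambient manifold along with the knot.

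\begin{thm}\label{general}
Let $K$ be a knot in an integer homology sphere L-space $Y$, and suppose that $K(p/q)$ is a connected sum of at least two lens spaces for some $p/q>0$. Then either $Y=\PP$ and the surgery is listed in Theorem \ref{main}, or $Y=S^3$ and $K$ is a torus knot or a cable of one.
\end{thm}

With three summands, the summands need not be assumed to be lens spaces.

\begin{thm}\label{three}
Let $K$ be a knot with irreducible exterior in an integer homology sphere L-space $Y$, and let $p/q>0$. If $K(p/q)$ is an L-space and at least three of its prime summands have non-trivial first homology, then $(Y,K,p/q)=(\PP,F,30)$.
\end{thm}

\subsection{Euler classes in place of changemakers.}
The heart of the paper is the following.

\begin{thm}\label{border}
Let $K$ be a knot of genus $g\geq1$ in an integer homology sphere L-space. Then $K(2g-1)$ is not a connected sum of two or more lens spaces.
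\end{thm}

The changemaker lattices of \cite{Gre15,Cau21} cannot prove this, since the lattice that such a surgery would produce does exist: it comes from a torus knot or a cable in $S^3$ \cite{Cau23}. We use contact geometry instead. The surgery dual of $K$ binds a rational open book on $-K(2g-1)$. The contact structure that it supports is tight, and its Euler class is the class of the dual knot. Reidemeister torsion locates this class in each lens space summand. The classification of tight contact structures on lens spaces then shows that the two summands cannot both realize it.

The same torsion calculation classifies non-integral lens space surgeries.

\begin{thm}\label{nonint}
Let $J$ be a non-trivial knot in an integer homology sphere L-space $Y$, and suppose that $J(a/b)$ is a lens space, where $a>0$ and $b\geq2$. Then one of the following holds:
\begin{enumerate}
\item $Y=S^3$, $J$ is the positive torus knot $T_{r,s}$, and $|a-brs|=1$;
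\item $Y=\PP$, $J=E_c$, and $|ca-30b/c|=1$;
\item $Y=\PP$, $J=C$, and $a/b=27/2$.
\end{enumerate}
\end{thm}

For $Y=S^3$ this follows from the cyclic surgery theorem \cite{CGLS87}. For $Y=\PP$ it is due to Caudell \cite{Cau23}, who found the knot $C$ and combined his $E_8$-changemakers with work of Boyer--Zhang \cite{BZ96}. Our proof uses none of these results.

Several of our ingredients have precedents. Tange used contact invariants to obstruct lens space surgeries \cite{Tan07}. Hedden--Plamenevskaya computed the contact invariant of a rational open book, and suggested applying it to duals of lens space surgeries \cite{HP13}. The knot Floer homology of such duals at the slope $2g-1$ was studied by Hedden \cite{Hed11} and Rasmussen \cite{Ras07}. Our torsion identity is a standard one for lens space surgeries (cf.\ \cite{Kad06}), and Lemma \ref{width} is a torsion analogue of arguments with correction terms in \cite{NW14,HLZ15}. Above the slope $2g-1$ we follow \cite{Gre15,Cau21} in appealing to Matignon--Sayari \cite{MS03}.

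\subsection{Beyond lens space summands.}
Theorems \ref{three} and \ref{border} suggest a statement that we have not been able to prove.

\begin{conj}
Let $K$ be a knot of genus $g\geq1$ with irreducible exterior in an integer homology sphere L-space. If $K(2g-1)$ is an L-space, then it is irreducible.
\end{conj}

By \cite{HLZ15}, the case of $S^3$ would show that no hyperbolic L-space knot has a reducible surgery.

\subsection{Organization.}
Section 2 turns the surgeries in question into an identity at roots of unity, and Section 3 solves that identity. Section 4 proves Theorem \ref{border}. Section 5 proves the remaining theorems.

\subsection{Conventions.}
Manifolds are smooth and oriented, and contact structures are positive and cooriented. The lens space $L(a,q)$ is $-a/q$-surgery on the unknot, and we do not count $S^3$ or $S^1\times S^2$ as lens spaces. The \emph{cores} of a lens space are the cores of its two Heegaard solid tori. We write $\mu$ and $\lambda$ for the meridian and Seifert longitude of $K$, and $K^*\subset K(p/q)$ for the dual knot. An $(a,b)$-cable has winding number $b$. Between functions of a root of unity $\zeta$, the symbol $\doteq$ means equality up to a factor $\pm\zeta^j$, where the sign and $j$ do not depend on $\zeta$.

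\section{Input from Floer homology and torsion.}

\subsection{L-space knots.}
Call a set $S\subset\Z_{\geq0}$ \emph{symmetric with Frobenius number $f$} if $0\in S$ and, for every $x\in\Z$, exactly one of $x$ and $f-x$ lies in $S$. Then $f\geq-1$ is odd and $S$ contains every integer greater than $f$. We write $S(t)=\sum_{x\in S}t^x$. This is a rational function whose only pole in $\mathbb C$ is $t=1$.

By an \emph{L-space knot} we mean a knot of genus $g\geq1$ in an integer homology sphere L-space, with irreducible exterior, that has an L-space surgery of positive rational slope. The following facts extend results of Ozsv\'ath--Szab\'o and Ni; see \cite[Propositions 1.3 and 1.4, Theorem 1.6, Corollary 2.3, and Section 3]{RR17}.

\begin{thm}\label{lspace}
Let $K$ be an L-space knot of genus $g$.
\begin{enumerate}
\item $K$ is fibered, and its suitably normalized Alexander polynomial is $(1-t)S_K(t)$, where $S_K$ is symmetric with Frobenius number $2g-1$.
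\item $K(p/q)$ is an L-space if and only if $p/q\in[2g-1,\infty]$.
\item If $2g-1<p/q<\infty$, then $K^*$ is Floer simple: $\operatorname{rk}\widehat{HFK}(K^*)=p$.\qed
\end{enumerate}
\end{thm}

Suppose that a positive surgery on a non-trivial knot in an integer homology sphere L-space is a sum of one or more lens spaces. Then the exterior is irreducible, since otherwise the surgery would have a non-trivial homology sphere summand. So the knots in Theorems \ref{general}, \ref{border} and \ref{nonint} are L-space knots.

\subsection{Lens spaces.}\label{lens}
Let $0<q<a$ and $a/q=[x_1,\ldots,x_m]^-$, with all $x_i\geq2$. Then $L(a,q)$ is surgery on a chain of unknots with framings $-x_i$, which we orient so that consecutive components have linking number $1$. Their meridians satisfy $\mu_{i-1}+\mu_{i+1}=x_i\mu_i$ in homology, where $\mu_0=\mu_{m+1}=0$. The cores are $\mu_1$ and $\mu_m$.

Let $(d_i)$ and $(d_i')$ be the integer solutions of the same recursion with $(d_0,d_1)=(0,1)$ and $(d'_m,d'_{m+1})=(1,0)$. The first increases, the second decreases, and
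\[
\mu_i=d_i\mu_1=d_i'\mu_m,\qquad d_{m+1}=d_0'=a,\qquad d_1'=q.
\]
Telescoping gives
\begin{equation}\label{tele}
\sum_{i\leq j}(x_i-2)d_i=d_{j+1}-d_j-1,\qquad \sum_{i>j}(x_i-2)d'_i=d'_j-d'_{j+1}-1.
\end{equation}

For integral surgery on a link in a homology sphere with linking matrix $\Lambda$, we take the linking form on the meridians to be $-\Lambda^{-1}$ modulo $\Z$. With this convention,
\begin{equation}\label{link}
\lk(\mu_1,\mu_m)=1/a\ \text{ in }L(a,q),\qquad \lk(\mu,\mu)=1/p\ \text{ in }-K(p).
\end{equation}

\subsection{Reidemeister torsion.}

\begin{lem}\label{torsion}
Let $K$ be an L-space knot, let $K(p/q)=N'\#N''$, and let $kq\equiv1\pmod p$. For a $p$-th root of unity $\zeta\neq1$, let $\phi$ be the character of $H_1(K(p/q))$ with $\phi(\mu)=\zeta$.
\begin{enumerate}
\item If $\phi$ is non-trivial on both $N'$ and $N''$, then $S_K(\zeta)=0$.
\item If $N'$ is a lens space with cores $\gamma,\gamma'$, and $N''$ is a lens space or $S^3$, then for the characters that are trivial on $N''$,
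\[
S_K(\zeta)(1-\phi(\gamma))(1-\phi(\gamma'))\doteq|H_1(N'')|\,(1-\zeta^k).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The exterior of $K$ has torsion $S_K(t)$, and $[K^*]=\pm k\mu$. By the gluing formula \cite{Tur02}, the $\phi$-twisted chain complex of $K(p/q)$ is acyclic exactly when $S_K(\zeta)\neq0$, and its torsion is then $S_K(\zeta)/(1-\zeta^k)$.

In case (1), both punctured summands have vanishing twisted $H_0$, while the summing sphere does not. So the twisted $H_1$ is non-zero by Mayer--Vietoris.

In case (2), use the sum of the genus one Heegaard splittings. The twisted complex is the direct sum of the complex of $N'$, whose torsion is $(1-\phi(\gamma))^{-1}(1-\phi(\gamma'))^{-1}$, and a map $C_2\to C_1$ of lines given by multiplication by $|H_1(N'')|$.
\end{proof}

\begin{defin}
A tuple $(a,b,h,h',S)$ is \emph{admissible} if $a\geq3$, $b\geq2$, $bhh'\equiv\pm1\pmod a$, the set $S$ is symmetric with Frobenius number $f<a/b$, and
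\begin{equation}\label{adm}
S(\omega)(1-\omega^h)(1-\omega^{h'})\doteq1-\omega^{hh'}\qquad\text{for all }\omega\neq1\text{ with }\omega^a=1.
\end{equation}
\end{defin}

Admissibility is preserved if we exchange $h$ and $h'$, negate either of them, or change either by a multiple of $a$. We regard the resulting pairs as \emph{equivalent}.

\begin{lem}\label{Jadm}
Let $J$ be as in Theorem \ref{nonint}, and let the cores of $J(a/b)$ represent $h\mu$ and $h'\mu$. Then $(a,b,h,h',S_J)$ is admissible.
\end{lem}

\begin{proof}
As $a/b$ is not an integer, Theorem \ref{lspace} gives $a>b(2g-1)\geq2$. Since $\lk(\mu,\mu)=\pm b/a$, \eqref{link} gives $bhh'\equiv\pm1$. Now apply Lemma \ref{torsion}(2) with $N''=S^3$ and $k\equiv\pm hh'$.
\end{proof}

Admissible tuples also arise at the slope $2g-1$.

\begin{lem}\label{width}
Let $K$ be an L-space knot and $p=2g-1$. Suppose that $-K(p)=N_1\#\cdots\#N_n$, where $n\geq2$ and each $a_i=|H_1(N_i)|$ exceeds $1$. Then $n=2$.

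Suppose further that $N_1$ and $N_2$ are lens spaces, of orders $a>b$ respectively. Write $\mu=\kappa_1+\kappa_2$ with $\kappa_i\in H_1(N_i)$, set $\nu_1=b\kappa_1$ and $\nu_2=a\kappa_2$, and let the cores of $N_i$ represent $h_i\nu_i$ and $h_i'\nu_i$. Then $(b,a,h_2,h_2',\Z_{\geq0})$ is admissible, and so is $(a,b,h_1,h_1',S_1)$ for some $S_1$.
\end{lem}

\begin{proof}
Write $S=S_K$. Define $A\colon\Z/p\to\Z$ by $A(0)=p$ and, for $0<x<p$, by $A(x)=x$ if $x\in S$ and $A(x)=x+p$ otherwise. Then
\[
A(x)\equiv x\pmod p,\qquad 0<A(x)<2p,\qquad A(-x)=2p-A(x).
\]
Since $S$ has Frobenius number $p$, we have $(1-t^p)S(t)=1-t^p+t^{2p}+\sum_{x\neq0}t^{A(x)}$. Applying $t\,d/dt$ at a $p$-th root of unity $\zeta\neq1$ gives
\begin{equation}\label{fourier}
\sum_{x\in\Z/p}A(x)\zeta^x=-pS(\zeta).
\end{equation}
By Lemma \ref{torsion}(1), this vanishes unless $\zeta^{a_i}=1$ for some $i$. Fourier inversion yields
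\[
A(x)=y_0+\sum_iA_i(x\bmod a_i),
\]
where we normalize $\min A_i=0$, so that $y_0=\min A$.

The $a_i$ are odd and pairwise coprime. Changing $x$ by multiples of $p/a_i$ affects only $A_i$, and runs through all residues modulo $a_i$. As $A(x)\equiv x$, the values of $A_i$ are therefore the numbers $(p/a_i)u$, for $u$ in a complete residue system $U_i$ modulo $a_i$ with least element $0$. The value $(p/a_i)u$ is taken at $y_0+(p/a_i)u$. Let $\max U_i=a_i+f_i$, so that $f_i\geq-1$ and $f_i\neq0$. From $0<A<2p$ we obtain
\[
\sum_i(1+f_i/a_i)<2.
\]
Since $\frac23+\frac45+\frac67>2$, we have $n=2$. With $a_1=a>b=a_2$, the inequality reads $bf_1+af_2<0$. This forces $f_2=-1$ and $bf_1<a$.

The symmetry of $A$ shows that $U_i$ is invariant under $u\mapsto a_i+f_i-u$. Hence $S_i=U_i+a_i\Z_{\geq0}$ is symmetric with Frobenius number $f_i$. In particular $S_2=\Z_{\geq0}$.

Let $\zeta\neq1$ be an $a$-th root of unity and put $\omega=\zeta^b$. Differentiating $(1-t^a)S_1(t)=\sum_{u\in U_1}t^u$ at $\omega$, we can rewrite \eqref{fourier} as
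\[
-pS(\zeta)=b^2\zeta^{y_0}\sum_{u\in U_1}u\omega^u=-ab^2\zeta^{y_0}S_1(\omega).
\]
Thus $S(\zeta)\doteq bS_1(\omega)$.

Multiplying $\lk(\kappa_1,\kappa_1)+\lk(\kappa_2,\kappa_2)=1/ab$ by $b$ and by $a$ gives
\begin{equation}\label{selflink}
b\lk(\kappa_1,\kappa_1)=1/a,\qquad a\lk(\kappa_2,\kappa_2)=1/b.
\end{equation}
So $\lk(\nu_1,\nu_1)=b/a$, and \eqref{link} gives $bh_1h_1'\equiv\pm1\pmod a$. Therefore $\zeta=\omega^{\pm h_1h_1'}$, while $\phi(\nu_1)=\omega$. Now \eqref{adm} follows from Lemma \ref{torsion}(2). The same computation applies to $N_2$.
\end{proof}

\section{Admissible tuples.}

This section is elementary. Write $\langle r,s\rangle=r\Z_{\geq0}+s\Z_{\geq0}$.

\begin{prop}\label{arith}
If $(a,b,h,h',S)$ is admissible, then one of the following holds:
\begin{enumerate}
\item $S=\Z_{\geq0}$, and $(h,h')$ is equivalent to $(1,k)$, where $bk\equiv1\pmod a$;
\item $S=\langle r,s\rangle$ for coprime $r,s\geq2$, the pair $(h,h')$ is equivalent to $(r,s)$, and $brs=ca\pm1$, where either $c=1$ or $\{r,s,c\}=\{2,3,5\}$;
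\item $(a,b)=(27,2)$ and $(h,h')$ is equivalent to $(4,10)$.
\end{enumerate}
\end{prop}

\begin{proof}
The last clause of (2) follows from the rest of (2). Indeed, write $brs=ca\pm1$, so that $c\geq1$ is coprime to $rs$, and note that $f=rs-r-s$. If $c\geq2$, then $cbf\leq c(a-1)<brs$. Hence $1/r+1/s+1/c>1$ and $\{r,s,c\}=\{2,3,5\}$.

We normalize so that $0<h\leq h'<a/2$.

\smallskip
\emph{Step 1: a progression.} The polynomial $P(t)=(1-t^h)S(t)$ has degree $f+h<a$, and $P(1)=h$. By \eqref{adm}, there are integers $j$ and $z$ with
\[
P(t)\equiv\pm t^j(1+t^{h'}+\cdots+t^{(h-1)h'})+z(1+t+\cdots+t^{a-1})\pmod{t^a-1}.
\]
Setting $t=1$ and using $0<2h<a$ shows that the sign is $+$ and $z=0$. So $P(t)=\sum_{x\in X}t^x$, where $X\subset[0,f+h]$ consists of the least non-negative residues modulo $a$ of a progression with $h$ terms and difference $h'$. It follows that $S=X+h\Z_{\geq0}$. Thus $X$ is a complete residue system modulo $h$, it contains $0$, and it is invariant under $x\mapsto f+h-x$.

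If $h=1$, then (1) holds. Conversely, if $f=-1$, then $X=[0,h-1]$ is disjoint from $X+h'$ modulo $a$, so $h=1$. If $h=2$, then $X=\{0,f+2\}$, so $f+2\equiv\pm h'$ and (2) holds. From now on $h\geq3$ and $f\geq1$.

\smallskip
\emph{Step 2: runs.} Split $X$ into maximal \emph{runs} of integers $\gamma,\gamma+h',\gamma+2h',\ldots$, and let $\Gamma$ be the set of their first terms. By symmetry their last terms form the set $f+h-\Gamma$. The progression passes through the runs one after another, starting at some $\gamma_*\in\Gamma$. Put
\[
\Gamma_0=\Gamma\setminus\{\gamma_*\},\qquad n=|\Gamma_0|,\qquad \delta=f+h+h'-a.
\]
If $n=0$, then $X=\{0,h',\ldots,(h-1)h'\}$ and (2) holds. So assume $n\geq1$.

An element $\gamma\in\Gamma$ has a predecessor in the progression exactly when $\gamma+a-h'\in X$. Such a predecessor is the last term of its run, so this happens exactly when $\delta-\gamma\in\Gamma$. Hence $\Gamma_0$ is invariant under $\gamma\mapsto\delta-\gamma$, and $\Gamma_0\subset[0,\delta]$. Note that $0\leq\delta<\min(f,h)$. Summing over the runs gives
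\begin{equation}\label{Q}
(1-t^h)(1-t^{h'})S(t)=t^{\gamma_*}-t^{a+\delta-\gamma_*}+(1-t^a)\sum_{\gamma\in\Gamma_0}t^\gamma.
\end{equation}
Differentiating at $t=1$ gives
\begin{equation}\label{ell}
hh'=(n+1)a-\ell,\qquad\text{where }\ell=2\gamma_*-\delta.
\end{equation}
Thus $b\ell\equiv\pm1\pmod a$. As $0\leq b\delta\leq bf-b\leq a-3$, this rules out $\gamma_*=0$. Therefore $0,\delta\in\Gamma_0$.

The symmetry of $X$ exchanges the first and last runs. Every other run starts at or below $\delta$ and ends at or above $a-h'>\delta$, so it has at least two terms. If $h$ divided $h'$, then every run would have one term, whence $n=1$ and $h=2$. So $h\nmid h'$, and in particular $h<h'$.

\smallskip
\emph{Step 3: $b\geq3$ is impossible.} Here $2h'\geq a-f>2f$, so $f+h<2h'$ and each run has at most two terms. Put $v=a-2h'$. A middle run starting at $\gamma$ is followed by the run starting at $\gamma-v$, so $\Gamma_0=\{0,v,\ldots,(n-1)v\}$. Consequently $X$ is the disjoint union of $I=\{0,v,\ldots,(x-1)v\}$ and $I+h''$. Here $(x,h'')=(n+1,h')$ if the first and last runs have two terms, and $(x,h'')=(n,h'+v)$ if they have one. Thus $h=2x$ with $x\geq2$, the numbers $a$ and $v$ are odd, and
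\[
P(t)=(1+t^{h''})(1+t^v+\cdots+t^{(x-1)v}).
\]
This polynomial vanishes at $e^{2\pi i/h}$, and its second factor does not, since $v$ is odd. So $h''\equiv x\pmod{2x}$. As $h''\geq2x$, we get $h''\geq3x$.

Now $f=(x-1)v+h''-2x$, and $3f<a\leq2h''+v$ gives $(3x-4)v<6x-h''\leq3x$. Hence $v=1$ and $f\geq2x-1>x$. But then $hh'=x(a-1)$, so $bx\equiv\pm1\pmod a$, whereas $1<bx\leq bf-b<a-1$.

\smallskip
From now on $b=2$, so $a$ is odd and $2f\leq a-1$. The left side of \eqref{Q} is divisible by $1-t^h$ and by $1-t^{h'}$. Reducing modulo each shows that $\Gamma_0$, which embeds in $\Z/h$ and in $\Z/h'$, is a progression with difference $a$ in both groups.

\smallskip
\emph{Step 4: $n=1$ gives (3).} Here $\delta=0$, and the reductions of \eqref{Q} show that $h$ and $h'$ both divide $a-\gamma_*$. By \eqref{ell} this number is $hh'/2$. So $h=2x$, $h'=2y$ and $a=2xy+\gamma_*$, with $2\leq x<y$.

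Since $f=a-h-h'$, we have $a\leq4x+4y-1$. Since $4\gamma_*=2\ell\equiv\pm1$, we have $4\gamma_*\geq a-1$, that is, $3a\geq8xy-1$. Together these give $(2x-3)(2y-3)\leq8$. So $x=2$, $y\leq5$ and $\gamma_*\leq7$. As $a\geq13$, it follows that $4\gamma_*=a\pm1$, or $3\gamma_*=4y\pm1$. Thus $(y,\gamma_*)$ is $(4,5)$ or $(5,7)$. The first has $h\mid h'$, and the second is (3).

\smallskip
\emph{Step 5: $n\geq2$ is impossible.} Write $2hh'=ca+\eta$ with $\eta=\pm1$, so $c$ is odd. By \eqref{ell}, $(2n+2-c)a=2\ell+\eta\geq-2\delta-1>-a$, so $c\leq2n+1$. Also $ca\leq h(a-1)+1$, so $c<h$. Put
\[
A=h-c,\qquad B=h'-c,\qquad j=a-2(c+A+B).
\]
Then $0<A<B$ and $cj=2AB-\eta$, so $j$ is positive and odd. Moreover
\begin{equation}\label{delta}
\delta=f-(A+B+j)\leq c-(j+1)/2.
\end{equation}
In particular $n\leq\delta+1\leq c$ and $\delta\leq h-2$.

Count the $\gamma\in\Gamma_0$ with $\gamma+1\in\Gamma_0$. Since $\delta\leq h-2$, we may count in $\Z/h$ or in $\Z/h'$. In both groups $ca=-\eta$, so adding $1$ moves $\pm c$ steps along the progression. As $n\leq c$, the count equals both $\max(n-A,0)$ and $\max(n-B,0)$. Since $A<B$, it is zero. Hence $A\geq n$ and $\delta\geq2n-2$.

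Now $cj\geq2n(n+1)-1>nc$, so $j>n\geq2$. By \eqref{delta}, $c=2n+1$, $j\leq5$, and $\delta\in\{2n-2,2n-1\}$.

If $\delta=2n-1$, then $j=3$, $n=2$ and $AB\in\{7,8\}$. So $(A,B)=(2,4)$ and $f=12$, although $f$ is odd.

If $\delta=2n-2$, then $\Gamma_0=\{0,2,\ldots,2n-2\}$. Adding $2$ moves $\pm2c$ steps and keeps $n-1$ terms inside the progression. Since $h'>h\geq3n+1$, this forces $2c\equiv\pm1$ modulo both $h$ and $h'$. As $2c+1<2h$, we get $(h,h')=(4n+1,4n+3)$. Then $cj\geq8n(n+1)-1>5c$, contrary to $j\leq5$.
\end{proof}

\section{A tight contact structure on $-K(2g-1)$.}

\subsection{The dual open book.}
A knot whose exterior fibers by rational Seifert surfaces binds a \emph{rational open book}, which supports a contact structure \cite{BEV12}. We need two results about such knots. Floer homology has $\Z/2$ coefficients here.

\begin{thm}[{\cite[Theorem 1]{HP13}}]\label{HP}
Let $\xi$ be supported by a rational open book on $Z$. In the filtration of $\widehat{CF}(-Z)$ induced by the binding, the lowest non-trivial subcomplex has homology of rank one, and its generator maps to the contact invariant $c(\xi)\in\widehat{HF}(-Z)$.\qed
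\end{thm}

\begin{thm}[{\cite[Lemma 6.7]{BBCW12}, \cite[Theorem 2.2]{GLV18}}]\label{chain}
If a knot in an L-space $Z$ has a positive L-space surgery, then its knot Floer complex in each spin$^c$ structure $\mathfrak s$ is a positive staircase. In particular, $\widehat{HF}(Z,\mathfrak s)$ is generated by the element of highest Alexander grading in $\mathfrak s$.\qed
\end{thm}

We identify Euler classes with their Poincar\'e duals.

\begin{prop}\label{tight}
Let $K$ be an L-space knot and $p=2g-1$. Then $-K(p)$ carries a tight contact structure $\xi$ with $e(\xi)=\pm\mu$.
\end{prop}

\begin{proof}
Let $M$ be the exterior of $K$, let $Z=-K(p)$, and let $\alpha=p\mu+\lambda$. Since $M$ fibers, $K^*\subset Z$ binds a rational open book. Let $\xi$ be the contact structure that it supports.

On $\partial M$ we have $\alpha\cdot\mu=-1$. On the boundary of $-M$, therefore, $(\alpha,\mu)$ is a positively oriented meridian-longitude pair for $K^*\subset Z$. The $n$-surgery on $K^*$ in this framing has slope $n\alpha+\mu$, so it is $-K(p+1/n)$. This is an L-space for every $n>0$. By Theorem \ref{chain}, the generator of highest Alexander grading survives in $\widehat{HF}(Z)$. Dually, the generator of lowest grading survives in $\widehat{HF}(-Z)$. So $c(\xi)\neq0$ by Theorem \ref{HP}, and $\xi$ is tight \cite{OS05}.

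In the standard model near the binding, the radial field $\partial_r$ is tangent both to $\xi$ and to the pages. On $M$, projection along the Reeb field identifies $\xi$ with the tangent bundle of the pages and fixes $\partial_r$. Extend $\partial_r$ from $\partial M$ to a generic section of $\xi$ over $M$. By the Poincar\'e--Hopf theorem, its zero set meets a page algebraically $\pm(2g-1)$ times, so it represents $\pm p\mu\in H_1(M)=\Z\mu$. Over the solid torus, extend by $r\partial_r$, which vanishes transversely along $K^*$. Thus $e(\xi)=\pm p\mu\pm[K^*]=\pm\mu$.
\end{proof}

\subsection{Euler classes on lens spaces.}
We keep the notation of Section \ref{lens}. By Giroux \cite{Gir00} and Honda \cite{Hon00}, every tight contact structure on $L(a,q)$ comes from Legendrian surgery on the chain of unknots. By \cite{Gom98}, its Euler class is then
\begin{equation}\label{euler}
e=\sum_i\rho_i\mu_i,\qquad\text{where }|\rho_i|\leq x_i-2\text{ and }\rho_i\equiv x_i\pmod2.
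\end{equation}

\begin{lem}\label{core}
If $L(a,q)$ has a tight contact structure with $e=\pm\mu_m$, then $a-q$ is even. If also $q>1$, then $\lceil a/q\rceil$ is even.
\end{lem}

\begin{proof}
We have $e=R\mu_m$ with $R=\sum\rho_id_i'$. By \eqref{tele}, $|R|\leq a-q-1$ and $R\equiv a-q-1\pmod2$. Since $R\equiv\pm1\pmod a$ and $|R|\leq a-2$, we have $R=\pm1$. So $a-q$ is even.

If $q>1$, then $d_2'\geq1$. Were $\rho_1\neq0$, \eqref{tele} would give $|R|\geq q-(q-d_2'-1)\geq2$. So $\rho_1=0$, and $x_1=\lceil a/q\rceil$ is even.
\end{proof}

\begin{lem}\label{torus}
Let $r,s\geq2$ be coprime, and let $a=brs+1$ with $b\geq3$. Suppose that $\mu_1=r\nu$ and $\mu_m=-s\nu$ for a generator $\nu$ of $H_1(L(a,q))$. Then no tight contact structure on $L(a,q)$ has $e=\pm rs\nu$.
\end{lem}

\begin{proof}
The vectors $w_i=(d_i,d_i')$ lie in the lattice
\[
W=\{(x,y)\in\Z^2: rx+sy\equiv0\pmod a\},
\]
which has index $a$. They sweep out the first quadrant from $(0,a)$ to $(a,0)$. Consecutive ones have determinant $\pm a$, so they form a basis of $W$. Hence every point of $W$ in the quadrant is a non-negative integer combination of two consecutive $w_i$.

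The function $\psi(x,y)=(rx+sy)/a$ takes positive integer values on the $w_i$. So each point of $W$ in the quadrant with $\psi=1$ is one of the $w_i$. There are at least two such points, because $a-rs\in\langle r,s\rangle$. The sequence $\psi(w_i)$ is convex, since $x_i\geq2$. Therefore $\psi(w_j)=\psi(w_{j+1})=1$ for some $j$. The difference $w_{j+1}-w_j$ is primitive in $W$, so it equals $(s,-r)$.

In \eqref{euler}, write $\mu_i=d_i\mu_1$ for $i\leq j$ and $\mu_i=d_i'\mu_m$ for $i>j$. By \eqref{tele},
\[
e=(m_1r+m_2s)\nu,\qquad\text{with }|m_1|<s\text{ and }|m_2|<r.
\]
If $e=\pm rs\nu$, then $m_1r+m_2s\mp rs$ is a multiple of $a$ of absolute value less than $3rs<a$, so it is zero. Then $s\mid m_1$ and $r\mid m_2$. This gives $m_1=m_2=0$ and $rs=0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{border}]
Suppose otherwise, and put $p=2g-1$. By Lemma \ref{width}, whose notation we adopt, $-K(p)=N_1\#N_2$, where the $N_i$ are lens spaces of odd coprime orders $a>b\geq3$. A tight contact structure on a connected sum is a connected sum of tight contact structures \cite{Col97}. By Proposition \ref{tight}, each $N_i$ therefore carries one with Euler class $\pm\kappa_i$.

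Consider $N_2$ first. By Proposition \ref{arith}(1), one of its cores represents $\pm\kappa_2$. After reversing the chain and reorienting all of its components if necessary, we have $N_2=L(b,q)$ with $\mu_m=\kappa_2$ and $\mu_1=q\kappa_2$. By \eqref{link} and \eqref{selflink},
\[
q\lk(\kappa_2,\kappa_2)=1/b=a\lk(\kappa_2,\kappa_2),
\]
so $q$ is the remainder of $a$ modulo $b$. Lemma \ref{core} shows that $q$ is odd. As $a$ and $b$ are odd,
\begin{equation}\label{parity}
\lfloor a/b\rfloor\text{ is even.}
\end{equation}

Now apply Proposition \ref{arith} to $N_1$. Case (3) cannot occur, since $b$ is odd.

In case (1), the argument just given shows that $N_1=L(a,b)$ with $\mu_m=\kappa_1$. By Lemma \ref{core}, $\lceil a/b\rceil$ is even, contrary to \eqref{parity}.

In case (2) with $c\geq2$, the number $a/b$ differs by $1/bc$ from $rs/c$, which is $6/5$, $10/3$ or $15/2$. So $\lfloor a/b\rfloor$ is $1$, $3$ or $7$, again contrary to \eqref{parity}.

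In case (2) with $c=1$, we have $a=brs\pm1$. Since $a$ and $b$ are odd, $rs$ is even, and \eqref{parity} forces $a=brs+1$. Arrange the chain for $N_1$ so that $\mu_1=r\nu_1$ and $\mu_m=\epsilon s\nu_1$ with $\epsilon=\pm1$. Since $\lk(\nu_1,\nu_1)=b/a$, \eqref{link} gives $\epsilon brs\equiv1\pmod a$, so $\epsilon=-1$. Finally, $\kappa_1=-brs\kappa_1=-rs\nu_1$. This contradicts Lemma \ref{torus}.
\end{proof}

\section{Simple knots and essential annuli.}

\subsection{Non-integral lens space surgeries.}
A knot in a lens space is \emph{simple} if it is the union of two arcs, one in a meridian disk of each Heegaard solid torus. Each homology class contains exactly one simple knot. Hedden deduced the following from a theorem of Baker \cite{Bak06}.

\begin{thm}[{\cite[Section 1.2]{Hed11}}]\label{BH}
Suppose that a Floer simple knot generates the first homology of a lens space of order $a$, and that its genus $g$ satisfies $a\geq4g-1$. Then the knot is simple.\qed
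\end{thm}

\begin{proof}[Proof of Theorem \ref{nonint}]
We first describe the listed surgeries. Let $J_0$ be the fiber of order $c$ in the Brieskorn sphere $\Sigma(r,s,c)$, which is $S^3$ when $c=1$. Its exterior is Seifert fibered over a disk, with two exceptional fibers representing $s\mu$ and $r\mu$, and its fiber slope is $rs/c$. If $|ca-brs|=1$, then $J_0(a/b)$ is a lens space with these two fibers as its cores.

By \cite{Gor83}, $C(27/2)=E_3(27/8)$. This is a lens space whose cores are $2$ and $5$ times the meridian of $E_3$, hence $4$ and $10$ times the meridian of $C$.

Now let $J$ be as in the theorem. By Lemma \ref{Jadm} and Proposition \ref{arith}, there is a knot $J_0$ on the list for which $J_0(a/b)$ is a lens space with an equivalent pair $(h,h')$. A lens space is determined by its order and the relation between its two cores in homology. So there is a homeomorphism $J(a/b)\to J_0(a/b)$ that preserves the Heegaard splittings and takes the class $\mu$ to the class $\mu_0$ of the meridian of $J_0$. It then takes $[J^*]$ to $\pm[J_0^*]$.

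Both $J$ and $J_0$ satisfy $a>b(2g-1)\geq4g-2$. By Theorems \ref{lspace}(3) and \ref{BH}, both dual knots are simple. After an isotopy, we obtain a homeomorphism of exteriors that preserves the surgery slope and, necessarily, the longitude.

The image of $\mu$ is a slope $\mu_0+n\lambda_0$. Its distance from the surgery slope is $|b-na|=b$, and $n=0$ because $a\nmid2b$. So the homeomorphism extends to one taking $(Y,J)$ to the listed pair. It preserves orientation because both slopes are positive.
\end{proof}

\subsection{Splitting the dual knot.}
Let $\mathcal K$ be a knot with irreducible exterior that generates the first homology of a rational homology sphere $N$. The exterior has $H_1\cong\Z$, so its longitude bounds an orientable surface with one boundary component. Let $g$ be the least genus of such a surface, and put
\[
\theta(\mathcal K)=(2g-1)/|H_1(N)|.
\]
If $N\neq S^3$, then either $\theta(\mathcal K)>0$, or $\mathcal K$ is a core of a lens space and $\theta(\mathcal K)=-1/|H_1(N)|$. In this notation, the theorem of Matignon--Sayari, which builds on work of Hoffman \cite{Hof98}, specializes as follows.

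\begin{thm}[{\cite[Theorem 1.1]{MS03}}]\label{MS}
If $N$ is reducible and $\theta(\mathcal K)<1$, then some essential sphere in $N$ meets $\mathcal K$ in exactly two points.\qed
\end{thm}

\begin{lem}\label{split}
Let $N=N_1\#\cdots\#N_n$ be the prime decomposition. If $\theta(\mathcal K)<1$, then $\mathcal K=\mathcal K_1\#\cdots\#\mathcal K_n$ with $\mathcal K_i\subset N_i$, and
\[
\sum_i\bigl(1+\theta(\mathcal K_i)\bigr)\leq1+\theta(\mathcal K)<2.
\]
\end{lem}

\begin{proof}
Suppose that $n\geq2$. Theorem \ref{MS} gives $\mathcal K=\mathcal K'\#\mathcal K''$ in $N'\#N''$, where neither summand is $S^3$. Both knots generate homology and have irreducible exteriors.

Put $p=|H_1(N)|$. A surface $\Sigma$ of least genus can be arranged to meet the summing annulus in $p$ spanning arcs. These cut it into $\Sigma'$ and $\Sigma''$, with $-\chi(\Sigma)=p-\chi(\Sigma')-\chi(\Sigma'')$. The surface $\Sigma'$ has coherently oriented boundary, and represents $p/|H_1(N')|$ times a generator of the relative second homology of the exterior of $\mathcal K'$. Hence $-\chi(\Sigma')\geq p\,\theta(\mathcal K')$. This follows from homogeneity of the Thurston norm, or from counting boundary components when that exterior is a solid torus. The same holds for $\Sigma''$, so
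\[
1+\theta(\mathcal K')+\theta(\mathcal K'')\leq\theta(\mathcal K).
\]
Both $\theta(\mathcal K')$ and $\theta(\mathcal K'')$ are at least $-1/2$, and their sum is negative. So both are less than $1$, and induction on $n$ finishes the proof.
\end{proof}

If $K$ is an L-space knot and $p/q>2g-1$, then $\theta(K^*)=(2g-1)/p<1/q$. So Lemma \ref{split} applies to $K^*$. The orders $a_i=|H_1(N_i)|$ are pairwise coprime, and each term $1+\theta(\mathcal K_i)$ either exceeds $1$ or equals $1-1/a_i$ with $a_i\geq2$.

\begin{proof}[Proof of Theorem \ref{three}]
By Theorem \ref{lspace} and Lemma \ref{width}, $p/q>2g-1$. Apply Lemma \ref{split}, with $n\geq3$. Since $1+\frac12+\frac23>2$, every $\mathcal K_i$ is a core of a lens space. The inequality $\sum(1-1/a_i)<2$ then gives $n=3$ and $\{a_i\}=\{2,3,5\}$. Moreover $29/30\leq\theta(K^*)<1/q$, so $p/q=30$.

The exterior of a connected sum of cores is Seifert fibered over a disk, with exceptional fibers of orders $a_i$ and with the meridian as a regular fiber. As $q=1$, this fibering extends over $Y$ with $K$ as a regular fiber. So $Y=\pm\PP$ and $K=F$. The sign is $+$ because the fiber slope is positive.
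\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Theorem \ref{three}, we may assume that there are two summands. By Theorems \ref{lspace} and \ref{border}, $p/q>2g-1$. Lemma \ref{split} gives $K^*=\mathcal K_1\#\mathcal K_2$ with $\theta(\mathcal K_1)+\theta(\mathcal K_2)<0$. So one summand, say $\mathcal K_2$, is a core. Write $a=a_1$ and $b=a_2$.

Suppose that $\mathcal K_1$ is also a core. Then $Y$ is Seifert fibered with fibers of orders $a$, $b$ and $q$. The last of these is $K$, and its fiber slope $ab/q$ is positive. We have $1-1/a-1/b\leq\theta(K^*)<1/q$. So either $q=1$ and $K$ is a torus knot in $S^3$, or $\{a,b,q\}=\{2,3,5\}$ and $K=E_q\subset\PP$.

Suppose instead that $\theta(\mathcal K_1)>0$. Then $1/q>\theta(K^*)>1/2$, so $q=1$. The exterior of $\mathcal K_2$, together with a collar of the boundary of the exterior of $K$, is a cable space whose fiber has slope $p=ab$. Filling it along $\mu$ produces a solid torus. Let $J\subset Y$ be its core. Then $K$ is the $(a,b)$-cable of $J$, the exterior of $J$ is that of $\mathcal K_1$, and $J(a/b)=N_1$ is a lens space \cite{Gor83}. Theorem \ref{nonint} now shows that $K$ is a cable of a torus knot in $S^3$, or is as in (3) or (4) of Theorem \ref{main}.
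\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Filling a Seifert fibered space over a disk along its fiber gives one lens space summand for each exceptional fiber. The $ab$-surgery on the $(a,b)$-cable of $J$ is the sum of $J(a/b)$ and a lens space of order $b$ \cite{Gor83}. So all of the listed surgeries have the stated form.

Conversely, a surgery of the stated form has $p,q\neq0$ for homological reasons. If $p/q>0$, it appears on the list by Theorem \ref{general}. The identification is up to isotopy, since the mapping class group of $\PP$ is trivial \cite{BO91}. If $p/q<0$, then reversing orientation gives a positive surgery on a knot in $-\PP$. Theorem \ref{general} excludes this, as $\PP$ has no orientation-reversing homeomorphism.
\end{proof}

\begin{rmk}
Theorem \ref{border} fails for a single lens space: infinitely many knots in $\PP$ have lens space surgeries of slope $2g-1$ \cite{Ras07,Bak14}. Proposition \ref{tight} applies to them too, which gives a check on our orientations. One of these knots has genus $4$ and $-K(7)=L(7,4)$, where $7/4=[2,4]^-$. The tight structure with $(\rho_1,\rho_2)=(0,2)$ has Euler class $2\mu_2$. This class has self-linking $8/7\equiv1/7$, so it is $\pm\mu$, as predicted. On $K(7)=L(7,3)$ itself, no tight structure has Euler class $\pm\mu$.
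\end{rmk}

\end{document}
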